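# Down to Two Flavors: A No-Go Theorem on Unbroken Chiral Symmetry in QCD-like Theories for All $N_c$ and $N_f$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fully color-screened, infrared-free phase of $SU(N_c)$ gauge theory with $N_f$ massless fundamental flavors is known to break chiral symmetry if $N_f$ is at least the smallest prime factor of $N_c$. We extend this theorem to all $N_c\geq3$ and $N_f\geq2$, without restricting the representations of the massless hadrons. For $N_f\geq3$, the persistent mass conditions force the hadronic anomalies to be multiples of $N_c^2$, whereas the quark anomalies equal $N_c$. For $N_f=2$ these algebraic conditions have solutions. We exclude all of them by applying a correlation inequality in a background field for baryon number.

## 1. Introduction and Summary

Quantum chromodynamics (QCD) is formulated in terms of quarks and gluons. At long distances its particles are color singlets, and it exhibits spontaneous chiral symmetry breaking ($\chi$SB). Whether the first property forces the second is a question going back to 't Hooft [1]. It can be asked in any QCD-like theory, meaning $SU(N_c)$ gauge theory with $N_f\geq2$ massless Dirac fermions in the fundamental representation.

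The strongest answer so far is due to Ciambriello, Contino, Luzio, Romano and Xu [2–4], and is reviewed by Xu in [5]. They combine the anomaly matching conditions (AMC) with the persistent mass conditions (PMC) [1, 6, 7]. Their theorem excludes a chirally symmetric phase of free hadrons for $N_f\geq p_{\min}$, where $p_{\min}$ is the smallest prime factor of $N_c$.

The range $2\leq N_f<p_{\min}$ is posed as an open problem in [5]. For prime $N_c$ it comprises all $2\leq N_f<N_c$, including the physical case $N_c=3$, $N_f=2$. Ref. [3] reaches this range only by supposing that no phase transition occurs when auxiliary flavors are decoupled. Recent discussions still leave two flavors outside the reach of the argument [8, 9].

We close this gap. Our assumptions are those of [5], which we spell out as follows.

- **(A1) Continuity.** The massless continuum theory is the limit of regulated theories with positive quark masses and a $\gamma_5$-Hermitian Dirac operator. Physical quantities are continuous in this limit, as in the derivation of the PMC [7].
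- **(A2) Free hadron description.** Beyond some distance $\Lambda^{-1}$, the theory is a local effective theory of finitely many massless hadrons, each interpolated by a gauge-invariant local operator. Its dimensionless couplings flow to zero, so perturbation theory around the free fixed point governs long distances.

**Theorem 1.** *Let $N_c\geq3$ and $N_f\geq2$, and assume (A1). If the free hadron description (A2) holds, then $SU(N_f)_L\times SU(N_f)_R$ is spontaneously broken.*

The proof has two independent parts.

(i) For $N_f\geq3$ it is algebraic. It uses only one of the two AMC, together with the PMC for a single massive flavor.

(ii) For $N_f=2$ and odd $N_c$, the AMC and PMC have integer solutions. Here we use (A2) quantitatively, to compute power laws in a slowly varying background field. These power laws violate an inequality of the Weingarten–Witten type [10, 11]. Massless scalars that are not Nambu–Goldstone bosons are allowed throughout.

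As in [5], the result is a physical theorem. We use the path integral and the renormalization group in the standard way and do not construct the continuum theory.

Sections 2 and 3 express the AMC and PMC in terms of flavor numbers. Section 4 proves the theorem for $N_f\geq3$, and Section 5 proves it for $N_f=2$. We conclude in Section 6. Appendix A discusses the relation to earlier work.

## 2. Anomaly Matching Conditions and Flavor Numbers

Suppose from now on that (A1) and (A2) hold and that chiral symmetry is unbroken. Baryon number is also unbroken [7], so the massless hadrons form representations of

$$\mathcal G[N_f]=SU(N_f)_L\times SU(N_f)_R\times U(1)_B .$$

Let $N_i^{L}$ and $N_i^{R}$ be the net numbers of left- and right-handed quark fields of flavor $i$. The Cartan subalgebra of $\mathcal G[N_f]$ is spanned by

$$n_i=N_i^L+N_i^R,\qquad X_{ij}=N_i^L-N_j^L . \tag{1}$$

These charges take integer values on every hadron. We call the $n_i$ *flavor numbers*. The total quark number of a color singlet is

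$$v=\sum_i n_i=bN_c,\qquad b\in\mathbb Z, \tag{2}$$

where $b$ is its baryon number. A hadron is a fermion precisely when $v$ is odd.

By the Weinberg–Witten theorem [12], massless hadrons have spin at most $1$, and those of spin $1$ are neutral. We list the massless fermions with $b>0$, the others being their antiparticles. The index $\ell(r)\in\mathbb Z$ is the multiplicity of the irreducible representation $r$ at helicity $+1/2$ minus its multiplicity at helicity $-1/2$. Define

$$\operatorname{Str}\mathcal O=\sum_r\ell(r)\operatorname{tr}_r\mathcal O .$$

For $Y\in\mathfrak{su}(N_f)_L$, the two anomaly coefficients are defined by

$$\operatorname{Str}Y^3=\mathcal A_3\operatorname{tr}Y^3,\qquad \operatorname{Str}(Y^2v)=\mathcal A_2\operatorname{tr}Y^2,$$

with traces on the right taken in the fundamental representation. In the sign convention of [5], the AMC are

$$\mathcal A_2=N_c,\qquad \mathcal A_3=N_c . \tag{3}$$

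The second condition is absent for $N_f=2$.

**Lemma 1.** *For any spectrum with $N_f\geq 3$,*

$$\operatorname{Str}(X_{12}\,n_1v)=\mathcal A_2,\qquad 
\operatorname{Str}(X_{12}\,n_1^2)=\Big(1-\frac2{N_f}\Big)\mathcal A_3+\frac2{N_f}\mathcal A_2 . \tag{4}$$

*Proof.* Put $Y=\operatorname{diag}(1,0,\dots,0)-\mathbb 1/N_f$, so that $n_1=Y_L+Y_R+v/N_f$. Traces in an irreducible representation factorize, and a single $SU(N_f)$ generator is traceless. Terms linear in $Y_R$ therefore vanish, as do terms containing no $Y_L$.

The two traces reduce to $\operatorname{Str}(X_{12}Y_Lv)$ and $\operatorname{Str}(X_{12}Y_L^2)+\frac2{N_f}\operatorname{Str}(X_{12}Y_Lv)$. Eq. (4) follows from $\operatorname{tr}(X_{12}Y)=1$ and $\operatorname{tr}(X_{12}Y^2)=1-2/N_f$. ∎

## 3. Persistent Mass Conditions and Flavor Numbers

Let $N_f\geq3$. A positive mass for flavor $k$ preserves

$$\mathcal G_k=SU(N_f-1)_L\times SU(N_f-1)_R\times U(1)_B\times U(1)_{n_k}.$$

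The Vafa–Witten bound makes every hadron with $n_k\neq0$ massive. Consequently [2, 5–7],

$$\sum_r\ell(r)\,\kappa(r\to r')=0 \tag{5}$$

for every irreducible representation $r'$ of $\mathcal G_k$ with $n_k\neq0$. Here $\kappa(r\to r')$ is the multiplicity of $r'$ in $r$. These are the equations called PMC$[N_f,1]$ in [5]. The subgroups $\mathcal G_k$ are conjugate, so Eq. (5) for one $k$ implies it for all $k$.

Let $P_{\mathbf n}$ project onto the states with flavor numbers $\mathbf n=(n_1,\dots,n_{N_f})$, and define the integers

$$m_{ij}(\mathbf n)=\operatorname{Str}(X_{ij}P_{\mathbf n}). \tag{6}$$

We write $\mathbf e_i$ for the unit vectors in flavor space.

**Lemma 2.** *If $N_f\geq3$ and Eq. (5) holds, then $m_{12}(\mathbf n)=0$ unless $\mathbf n$ is a multiple of $\mathbf e_1$ or of $\mathbf e_2$.*

*Proof.* For distinct $i,j,k$, the operator $X_{ij}P_{\mathbf n}$ is a function of the Cartan generators of $\mathcal G_k$. Its trace can thus be evaluated after decomposition:

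$$m_{ij}(\mathbf n)=\sum_{r'}\Big(\sum_r\ell(r)\kappa(r\to r')\Big)\operatorname{tr}_{r'}(X_{ij}P_{\mathbf n}).$$

Only representations $r'$ carrying the charge $n_k$ contribute. Eq. (5) then gives

$$m_{ij}(\mathbf n)=0\quad\text{if } n_k\neq0\text{ for some }k\notin\{i,j\}. \tag{7}$$

In particular, $m_{12}(\mathbf n)$ vanishes unless $n_3=\dots=n_{N_f}=0$.

It remains to exclude $n_1n_2\neq0$. Since $X_{12}=X_{13}+X_{32}$,

$$m_{12}(\mathbf n)=m_{13}(\mathbf n)+m_{32}(\mathbf n).$$

By Eq. (7), the first term vanishes when $n_2\neq0$, and the second vanishes when $n_1\neq0$. ∎

## 4. Algebraic Proof of Chiral Symmetry Breaking for $N_f\geq3$

**Theorem 2.** *For $N_f\geq3$, every spectrum of color-singlet fermions satisfying Eq. (5) obeys*

$$\mathcal A_2=\mathcal A_3=\sum_{v}v^2c_v,\qquad c_v=m_{12}(v\,\mathbf e_1)\in\mathbb Z . \tag{8}$$

*In particular, both anomalies are divisible by $N_c^2$.*

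*Proof.* Insert $\sum_{\mathbf n}P_{\mathbf n}=1$ into the traces of Eq. (4). Both contain a factor $n_1$, so by Lemma 2 only $\mathbf n=v\,\mathbf e_1$ contributes. On these states $n_1v=n_1^2=v^2$, and both traces equal $\sum_vv^2c_v$.

The first identity in Eq. (4) now determines $\mathcal A_2$. The second gives $\mathcal A_3=\mathcal A_2$, because $N_f\neq2$. Divisibility follows from Eq. (2). ∎

Either condition in Eq. (3) now reads

$$N_c\sum_b b^2c_{bN_c}=1,$$

which has no solution in integers. This proves Theorem 1 for $N_f\geq3$.

**Example 1.** Take $N_c=5$ and a parity-invariant spectrum of five-quark baryons. A state with $\mathbf n=5\mathbf e_1$ occurs only in the representations $(\mathrm{Sym}^k,\mathrm{Sym}^{5-k})$, once in each, with $X_{12}=k$. Ref. [4] denotes the indices for $k=5,4,3$ by $\ell_1,\ell_8,\ell_{13}$. Including the parity partners, we obtain

$$c_5=5\ell_1+3\ell_8+\ell_{13}.$$

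The general real solution for $N_f\geq6$, given in Eq. (24) of [4], has

$$\ell_1=\frac{30\ell_{16}-15\ell_{17}+5\ell_{18}+2}{50},\qquad \ell_8=\frac{-2\ell_{16}+\ell_{17}-\ell_{18}}2,\qquad \ell_{13}=\ell_{18}.$$

The free parameters cancel in $c_5$ and leave $c_5=1/5$, as Eqs. (3) and (8) require.

We add two comments.

- The divisor $N_c^2$ is optimal for odd $N_c$. Assign index $(-1)^k$ to $(\mathrm{Sym}^{N_c-k},\wedge^k)$. The resulting character is the coefficient of $t^{N_c}$ in $\prod_i(1-ty_i)/(1-tx_i)$, where $x_i$ and $y_i$ are the left and right fugacities. A flavor with $x_i=y_i$ drops out, so the PMC hold. This spectrum has $c_{N_c}=N_c-(N_c-1)=1$.
- The gauge group enters only through Eqs. (2) and (3). Consider $N_f\geq3$ Dirac flavors in a complex representation $R$ of any gauge group, and suppose that all singlets have quark number divisible by $k$. A chirally symmetric phase of free hadrons then requires $k^2\mid\dim R$.

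## 5. Proof of Chiral Symmetry Breaking for $N_f=2$

For two flavors and odd $N_c$, the doublets $(\mathbf2,\mathbf1)$ and $(\mathbf1,\mathbf2)$ with $b=1$ and indices $+1$ and $-1$ satisfy $\mathcal A_2=N_c$. They are vectorlike under the symmetries preserved by a quark mass, so the PMC impose nothing. For $N_c=3$ this is 't Hooft's massless nucleon [1]. An additional constraint is therefore needed.

Write the flavor numbers as $(n_u,n_d)$. Let $\langle\cdots\rangle_a$ be the normalized expectation value in a real background gauge field $a$ for $U(1)_B$. We first give the argument and then prove the lemmas it uses.

*Proof of Theorem 1 for $N_f=2$.*

(i) Since $\mathcal A_2=N_c\neq0$, unbroken chiral symmetry requires a massless fermion.

(ii) By Lemma 3, operators $B$ and $B'$ with flavor numbers $\pm(p,q)$ satisfy

$$|\langle B(x)B'(y)\rangle_a|^2\leq\langle M_u(x)M_u'(y)\rangle_a\,\langle M_d(x)M_d'(y)\rangle_a . \tag{9}$$

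Here $M_u,M_u'$ have flavor numbers $\pm(p,-p)$, and $M_d,M_d'$ have flavor numbers $\pm(-q,q)$.

(iii) Put $L=|x-y|$. Lemma 5 supplies backgrounds and operators, with $pq\neq0$, for which the left side is at least of order $L^{-2-2\varepsilon}$. The right side is at most of order $L^{-4+2\varepsilon}$. For $\varepsilon<1/2$ and $L\to\infty$, this contradicts Eq. (9). ∎

### 5.1. An Inequality from Positivity of the Measure

Give both flavors a mass $m>0$, and let $\mathsf D$ be the massive Dirac operator in the gluon field $A$ and the background $a$. Since $a$ is real, $\gamma_5\mathsf D\gamma_5=\mathsf D^\dagger$. Hence $\det\mathsf D$ is real and the weight $e^{-S_{\rm YM}}(\det\mathsf D)^2$ is nonnegative.

As in [7], we smear fields over a fixed short distance so that their products at one point exist. The smearing is gauge covariant and identical for the two flavors; the gradient flow [13] is one choice. "Local operator" includes such products.

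**Lemma 3.** *Let $B$ and $B'$ be gauge-invariant local operators with flavor numbers $\pm(p,q)$. There are gauge-invariant local operators $M_u,M_u',M_d,M_d'$, with the flavor numbers stated above, such that Eq. (9) holds for all $x$, $y$ and $a$.*

*Proof.* Let $u_i,d_i$ denote components of the smeared quark fields and of their covariant derivatives, with the position included in $i$. Let $u_i^*,d_i^*$ denote the corresponding components of $\bar u\gamma_5,\bar d\gamma_5$. Write $[\cdots]$ for the normalized quark integral at fixed $A$ and $a$. Since $\mathsf D^{-1}\gamma_5$ is Hermitian, so is the matrix

$$G_{ij}=[u_iu_j^*]=[d_id_j^*].$$

Define an antilinear map $\Theta$ that reverses the order of Grassmann factors, conjugates functions of $A$, and exchanges

$$u_i\leftrightarrow d_i^*,\qquad u_i^*\leftrightarrow d_i .$$

It leaves positions unchanged and commutes with gauge transformations. By Wick's theorem,

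$$[u_{i_1}\cdots u_{i_k}u^*_{j_k}\cdots u^*_{j_1}]=\det(G_{i_\alpha j_\beta}).$$

The image of this monomial under $\Theta$ has expectation $\det(G_{j_\alpha i_\beta})$, which is the complex conjugate. The two flavors are independent at fixed $A$. Therefore

$$[F\,\Theta F]=\big|[F]\big|^2 \tag{10}$$

for every Grassmann-even $F$ built from gluons and one flavor.

Now decompose $B=\sum_\alpha U_\alpha D_\alpha$ as a finite sum. The $U_\alpha$ contain gluons and the $u$ flavor, and have flavor numbers $(p,0)$. The $D_\alpha$ contain gluons and the $d$ flavor, and have flavor numbers $(0,q)$. Since $B$ is a singlet, we can choose the two families to transform in conjugate unitary representations of color. Decompose $B'=\sum_\beta U'_\beta D'_\beta$ in the same way. The operators

$$M_u=\sum_\alpha U_\alpha\,\Theta U_\alpha,\qquad M_d=\sum_\alpha D_\alpha\,\Theta D_\alpha,$$

and their primed analogues are gauge invariant and have the required flavor numbers.

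Unprimed operators are placed at $x$ and primed ones at $y$. Apply Eq. (10) to $F=U_\alpha U'_\beta$ and to $F=D_\alpha D'_\beta$. The factors $U'_\beta\Theta U'_\beta$ and $D'_\beta\Theta D'_\beta$ are even and can be moved without a sign, so

$$[M_uM_u']=\sum_{\alpha\beta}\big|[U_\alpha U'_\beta]\big|^2,\qquad [M_dM_d']=\sum_{\alpha\beta}\big|[D_\alpha D'_\beta]\big|^2 .$$

On the other hand,

$$[BB']=(-1)^{pq}\sum_{\alpha\beta}[U_\alpha U'_\beta]\,[D_\alpha D'_\beta].$$

Eq. (9) is the Cauchy–Schwarz inequality for the sum over $\alpha,\beta$ combined with the average over $A$. ∎

All Wick contractions are included. Eq. (9) contains no constant depending on the mass, volume or regulator, and it is invariant under rescaling the quark fields. By (A1), it holds in the massless theory.

### 5.2. A Background Field for Baryon Number

We map flat space to a cylinder whose ends are $x$ and $y$. Define $\tau\in\mathbb R$ and $\xi\in S^3$ by

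$$e^\tau\xi=L\left(\frac{z-y}{|z-y|^2}-\frac{x-y}{L^2}\right).$$

Then

$$e^\tau=\frac{|z-x|}{|z-y|},\qquad dz^2=\frac{|z-x|^2|z-y|^2}{L^2}\,(d\tau^2+d\xi^2). \tag{11}$$

The Hopf one-form

$$\omega=\xi_1d\xi_2-\xi_2d\xi_1+\xi_3d\xi_4-\xi_4d\xi_3$$

has unit length on $S^3$.

Let $b_*\geq1$ be the largest baryon number of a massless fermion. Fix $r_0\gg\Lambda^{-1}$ and put $T=\ln(L/r_0)$, which we take larger than $1$. Choose a smooth function $0\leq\eta\leq1$ that vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Our background is

$$a=s(\tau)\,\omega,\qquad s(\tau)=\frac{\eta(T-|\tau|)}{b_*}. \tag{12}$$

This is a smooth field on flat $\mathbb R^4$ that decays at infinity. It vanishes in the two balls $|\tau|\geq T$, which contain $x$ and $y$ and whose radii tend to $r_0$ as $L\to\infty$. Outside the balls,

$$|\partial^ka|\leq C_k\,\rho^{-1-k},\qquad \rho=\min(|z-x|,|z-y|)\gtrsim r_0, \tag{13}$$

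with $C_k$ independent of $L$ and $r_0$. The background is thus weak and slowly varying on the scale $\Lambda$, and the effective theory applies to it.

Free massless fields are Weyl covariant, so we can study them on the cylinder. Let $H(s)$ be their Hamiltonian on the unit $S^3$ in the static potential $s\omega$. Energies are measured from its vacuum.

**Lemma 4.** *For $0\leq s\leq1/b_*$, the following statements hold.*

*(a) Every one-boson state has $E\geq1$, and every one-fermion state has $E\geq1/2$.*

*(b) The vacuum is unique and neutral. Every state with flavor numbers $(k,-k)$, $k\neq0$, has $E\geq1$.*

*(c) Each Weyl field with baryon number $b_*$ has an $s$-independent mode with $E=3/2-b_*s$. Such modes span the level $E=1/2$ of $H(1/b_*)$.*

*Proof.* For a scalar of baryon number $b$, the squared energies are the eigenvalues of

$$-(\nabla-ibs\omega)^2+1\geq1 .$$

The added $1$ comes from the Weyl transformation (11). A neutral spin-one field has $E\geq2$.

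For fermions, identify $S^3$ with $SU(2)$ and use an invariant orthonormal frame whose third vector is dual to $\omega$. Up to an overall sign fixed by chirality, the one-particle Hamiltonian is

$$h=h_0+bs\,\sigma_3,\qquad h_0=2\boldsymbol\sigma\cdot\mathbf J+\tfrac32 . \tag{14}$$

Here $\mathbf J$ is the angular momentum operator associated with the frame. The spectrum of $h_0$ is $\pm\frac32,\pm\frac52,\dots$, and $\|\sigma_3\|=1$. Every eigenvalue of $h$ therefore has modulus at least $\frac32-|b|s\geq\frac12$. This proves (a).

No level crosses zero as $s$ increases, so the vacuum remains unique and neutral. A state with flavor numbers $(k,-k)$ has $v=0$ and hence contains an even number of fermions. If $k\neq0$, it contains at least one boson or at least two fermions. This proves (b).

Constant spinors are annihilated by $\mathbf J$ and give the eigenvalues $\frac32\pm bs$. The lower one is the mode in (c). It describes a particle or an antiparticle, depending on chirality.

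Conversely, let $h\psi=\pm\frac12\psi$ at $s=1/b_*$. Then

$$\tfrac32\|\psi\|\leq\|h_0\psi\|\leq\|h\psi\|+|b|s\,\|\sigma_3\psi\|\leq\tfrac32\|\psi\|.$$

Equality forces $|b|=b_*$. It also makes $\psi$ a common eigenvector of $\sigma_3$ and $h_0$, with $h_0\psi=\pm\frac32\psi$. Thus $\psi$ is an $s$-independent mode of the stated kind. ∎

### 5.3. Long-Distance Behavior

**Lemma 5.** *Suppose that the symmetric free hadron description contains a massless fermion. There are nonzero integers $p,q$ and finitely many gauge-invariant operators $B_i,B'_j$, with flavor numbers $\pm(p,q)$, that have the following property. For any $\varepsilon>0$, one can fix $r_0$ so that, for large $L$ in the background (12),*

$$\max_{i,j}|\langle B_i(x)B_j'(y)\rangle_a|\geq c\,L^{-1-\varepsilon},\qquad c>0. \tag{15}$$

*In the same background, any fixed gauge-invariant operators $M,M'$ with flavor numbers $\pm(k,-k)$, $k\neq0$, satisfy*

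$$|\langle M(x)M'(y)\rangle_a|\leq C\,L^{-2+\varepsilon}. \tag{16}$$

*Proof.* **Choice of operators.** Take a massless fermion multiplet with baryon number $b_*$. Since $n_u-n_d\equiv v\pmod 2$ is odd, its isospin is half-integer. It therefore has a component with $n_u-n_d=1$. By Lemma 4(c), this component supplies a state of $H(1/b_*)$ with energy $1/2$ and flavor numbers

$$(p,q)=\pm\left(\frac{b_*N_c+1}2,\ \frac{b_*N_c-1}2\right). \tag{17}$$

Both entries are nonzero because $N_c\geq3$. Let the $B_i$ interpolate all components of all massless fermion fields with these flavor numbers, and let the $B'_j$ interpolate their conjugates.

**Radial quantization.** Cutting the path integral at $\tau=\pm T$ gives

$$\langle O(x)O'(y)\rangle_a=\pm\frac{\langle O'|\,\mathcal U(T,-T)\,|O\rangle}{\langle1|\,\mathcal U(T,-T)\,|1\rangle}. \tag{18}$$

The states are prepared by the full theory inside the two balls. The balls contain no background and have radius tending to $r_0$, so the states become independent of $L$.

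The evolution $\mathcal U$ conserves flavor numbers. It consists of two switching intervals of unit length, separated by an interval of length $2T-2$ on which $s=1/b_*$.

**The fixed point.** First set the hadronic interactions to zero. The switching intervals contribute factors independent of $L$.

They do not annihilate the vacuum amplitude, because there are no zero modes for any profile $0\leq s(\tau)\leq1/b_*$. Indeed, the scalar kinetic operator is bounded below by $1$. For fermions, $\|(\partial_\tau\pm h_0)\psi\|\geq\frac32\|\psi\|$, while the potential has norm at most $1$.

A level of energy $E$ therefore contributes to Eq. (18) in proportion to

$$e^{-2TE}=(r_0/L)^{2E}.$$

Lemma 4(b) gives Eq. (16) with $\varepsilon=0$.

The modes of Lemma 4(c) do not mix with other modes during the switching. At $s=0$ they have energy $3/2$, so they are created by undifferentiated fermion fields. The overlaps of the $B_i$, and those of the $B'_j$, thus have full rank on the level $E=1/2$ in the sector $(p,q)$. Explicitly, the usual propagator of such a mode, of order $L^{-3}$, is multiplied by

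$$\exp\int b_*s(\tau)\,d\tau=\text{const}\times(L/r_0)^2 .$$

This gives Eq. (15) with $\varepsilon=0$.

**Interactions.** The background enters the effective Lagrangian through covariant derivatives and through local terms containing $f=da$. The minimal couplings in the kinetic terms have been treated exactly. Terms built from $f$ alone cancel in Eq. (18).

Lorentz-invariant terms containing both $f$ and hadron fields have dimension at least five, except for kinetic mixing with a spin-one hadron. Such mixing is removed by shifting that hadron's field strength by a multiple of $f$. The shift produces only terms of the preceding types, since hadron fields are gauge invariant and do not couple minimally to it.

The background therefore adds no relevant or marginal interaction. By Eq. (13), the remaining couplings are evaluated at distances $\rho\gtrsim r_0$. Those of dimension $\Delta>4$ have size $(\Lambda\rho)^{4-\Delta}$, and the marginal ones run to zero by (A2). Throughout $|\tau|\leq T$, all are bounded by a number $g(r_0)$ that is independent of $L$ and tends to zero as $r_0\to\infty$.

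The Hamiltonian $H(s)$ has a discrete spectrum, finite degeneracies and a gap of at least $1/2$ above its vacuum. Perturbation theory in $g$ consequently has no infrared divergences. Its terms growing with $T$ are summed by the usual renormalization group equation. On the lowest level $E$ of a flavor sector, this equation reads

$$\partial_\tau\Psi=-\big(E+\gamma(\tau)\big)\Psi,\qquad \|\gamma(\tau)\|\leq Kg(r_0), \tag{19}$$

where $\gamma$ is a finite matrix and $K$ is independent of $L$ and $r_0$. The higher levels are separated by a fixed gap and decay faster.

Integrating Eq. (19), the singular values of the evolution lie between constant multiples of $L^{-2E-2Kg}$ and $L^{-2E+2Kg}$. The overlap matrices found above retain full rank for small $g$. Choosing $r_0$ so that $2Kg(r_0)<\varepsilon$ proves Eqs. (15) and (16). ∎

**Example 2.** The role of the background can be seen for $N_c=3$ and $(p,q)=(2,1)$. At $a=0$, Eq. (9) requires the infrared dimensions to satisfy

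$$2\Delta_B\geq\Delta_{M_u}+\Delta_{M_d}.$$

- If only the nucleons are massless, this reads $3\geq6+3$, which is already false.
- Adding massless scalars in $(\mathbf2,\mathbf2)$ changes it to $3\geq2+1$, which is saturated.
- Adding massless scalars of isospin two as well changes it to $3\geq1+1$, which holds.

The background lowers the fermion exponent from $3/2$ to $1/2$, but it cannot lower a scalar exponent. In all three cases the left side becomes $1$ and the right side is at least $2$.

As a check, the argument does not exclude free quarks, for which $N_c=1$. Eq. (17) then gives $q=0$, the operator $M_d$ is the identity, and both sides of Eq. (9) scale as $L^{-2}$.

## 6. Concluding Remarks

A free hadron description implies $\chi$SB for every $N_c\geq3$ and $N_f\geq2$. The vector subgroup cannot break [7], and its Lie algebra is maximal. The continuous symmetry breaking pattern is therefore

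$$SU(N_f)_L\times SU(N_f)_R\to SU(N_f)_V .$$

No assumption was made about large quark masses or about the phase of a theory with a different number of flavors.

The theorem does not determine which theories have a free hadron description, and it does not exclude an interacting conformal fixed point. Lemma 3 holds at such a two-flavor fixed point as well, where it constrains the dimensions of baryon and multi-meson operators. Both parts of the proof rest on positivity of the measure and do not apply to chiral gauge theories.

## Appendix A. Comparison with Earlier Approaches

**Downlifting.** Ref. [3] uses the PMC to reduce the number of flavors to a prime factor of $N_c$, where the AMC alone have no integer solution. This last step is the origin of the condition $N_f\geq p_{\min}$. Lemma 2 instead compares different choices of massive flavor at fixed $N_f$.

**$N_f$ independence and superalgebras.** Parts of Eq. (8) were anticipated for restricted spectra.

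- Farrar [14] obtained the factor $N_c^2$ by continuing anomaly coefficients to $N_f=0$. Solutions with denominator $N_c^2$ appear in [1, 15]. These arguments rely on $N_f$ independence, whose known proof requires a bound on the number of constituents [2].
- Cohen and Frishman [16] observed that the two AMC coincide on solutions of the PMC, and argued that the resulting equation is independent of $N_f$. Ref. [4] checks this in examples and notes the absence of a general proof. Eq. (8) gives such an equation for arbitrary spectra.
- Schwimmer [17] constructed solutions of the PMC from representations of $SU(N_f|N_f)$. The spectrum showing optimality in Section 4 is of this kind. Theorem 2 does not require all solutions to arise in this way.

**Correlation inequalities.** The method of Lemma 3 originates with Weingarten [10] and Witten [11], and Nussinov applied it to composite fermions [18]. Related comparisons of baryons with multi-pion systems appear in [19–22]. Kogan, Kovner and Shifman compared power laws in the chiral limit to exclude a nonstandard pattern of $\chi$SB [23].

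As stressed in [5], mass inequalities imply the existence of massless mesons without showing that they are Nambu–Goldstone bosons. The lowering of fermion levels by a Hopf field is known from the study of Dirac zero modes [24, 25]. The new step in Section 5 is to use this effect in Eq. (9), so that no set of massless scalars can restore the inequality.
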